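# On the structure of affine Nichols algebras of diagonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Nichols algebras of diagonal type, of any rank, whose Tits cone is a half space. We construct imaginary root vectors, find commutation relations for them, and show that their ordered products span the imaginary subalgebra. It follows that root multiplicities grow at most polynomially. For $n$ outside an explicit subgroup $n_0\mathbb Z$, the multiplicity of $n\delta$ is determined by the real roots. At roots of unity it is periodic in $n$ whenever the real roots are periodic. We compute these multiplicities for all seven families of non-Cartan type in Cuntz's rank two classification.

## Introduction

The real roots of a quantum affine (super)algebra are controlled by its Weyl groupoid, so the difficult part of its structure lies in the imaginary roots. For quantum affine algebras the imaginary root vectors commute, and Drinfeld's second realization describes them. For the superalgebras of type $A(2m,2n)^{(4)}$, defined by generators and relations in [Y], they do not commute. The multiplicities for a formal parameter were obtained in [EG]. Li [Li] determined the structure of $U_v(A(0,2)^{(4)})^+$ whenever $v$ is not a root of unity.

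Li's algebra is one of the fourteen families in Cuntz's list [C] of affine Nichols algebras of rank two. Seven of these families are not of Cartan type and exist only at particular roots of unity. As pointed out in [Li], their structure is open. The multiplicities of roots with one coordinate equal to $2$ are given in [HZ], and infinite rank two root systems force infinite Gelfand–Kirillov dimension [AAH]. We know of no earlier subexponential bound on the growth of these seven algebras, and of no general result on imaginary multiplicities in higher rank.

In this paper we treat all affine Nichols algebras of diagonal type together, with no assumption that imaginary root vectors commute. Let $\delta$ be the indivisible imaginary direction and $m(n\delta)$ the multiplicity of $n\delta$. We prove the following.

1. The imaginary subalgebra is spanned by ordered products of brackets of real root vectors (Theorem 2.3). Hence $m(n\delta)$ grows at most polynomially, and the algebra has subexponential growth (Theorem 2.4).
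2. There is an explicit $n_0\in\mathbb N\cup\{\infty\}$ such that the real roots determine $m(n\delta)$ whenever $n_0\nmid n$ (Theorem 3.2). At roots of unity, if the real roots are periodic, so are these multiplicities (Theorem 3.4).
3. For the seven non-Cartan families of rank two these multiplicities are $0$, $1$ or $2$, and are given by explicit eta quotients (Theorem 4.2).

We do not determine $m(n\delta)$ when $n_0\mid n$. In those degrees we prove only the polynomial bound.

Our main tool is the subquotient $K_{\ge1}/K_{>1}$ of [GH] and [AAH], which is also central in [Li]. We realize it as one factor of a triangular decomposition, by a Harder–Narasimhan argument like the one used for shuffle algebras in [N]. The Casimir argument of Section 3.1 is adapted from [K, Chapter 9]. Recovering the imaginary factor of a denominator from the real one goes back to Macdonald [M], and evaluation at a pole is used for superalgebras in [GR]. Periodicity comes from the theory of modular units [KL], [S].

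Section 1 fixes notation and constructs the decomposition. Section 2 derives the relations and the growth bound. Section 3 treats multiplicities in arbitrary rank, and Section 4 applies the results to Cuntz's list.

## 1. Preliminaries

The ground field is $\mathbb C$, and $\mathbb N=\{1,2,\dots\}$.

### 1.1. Nichols algebras of diagonal type

Let $Q=\bigoplus_{i=1}^r\mathbb Z\alpha_i$, let $Q_+$ be the monoid generated by the $\alpha_i$, and let $|\beta|$ be the sum of the coordinates of $\beta$. Fix a bicharacter $\chi:Q\times Q\to\mathbb C^\times$. Put $q_{ij}=\chi(\alpha_i,\alpha_j)$ and $\tilde\chi(\beta,\gamma)=\chi(\beta,\gamma)\chi(\gamma,\beta)$.

Let $B=\bigoplus B_\beta$ be the Nichols algebra with braiding matrix $(q_{ij})$ and generators $e_i\in B_{\alpha_i}$. Functions on $Q$ are applied to homogeneous elements through their degrees. Thus in $B\otimes B$ we have $(a\otimes b)(a'\otimes b')=\chi(b,a')aa'\otimes bb'$. The augmentation ideal of a graded subalgebra $K$ is denoted $\overline K$.

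Let $N_\beta$ be the order of $\chi(\beta,\beta)$ if this order is finite and greater than $1$, and let $N_\beta=\infty$ otherwise. By Kharchenko's PBW theorem [Kh], in the form used in [HZ] and [Li], the Hilbert series of $B$ is

$$\mathcal H(x)=\sum_\beta\dim B_\beta\,x^\beta=\prod_{\beta\ne0}\Big(\frac{1-x^{N_\beta\beta}}{1-x^\beta}\Big)^{m(\beta)},\tag{1.1}$$

where $x^{\infty\beta}=0$. The integers $m(\beta)\ge0$ are the root multiplicities.

Suppose that for a given $i$ all the numbers
$$m_{ij}=\min\{k\ge0:(1+q_{ii}+\dots+q_{ii}^k)(1-q_{ii}^kq_{ij}q_{ji})=0\},\qquad j\neq i,$$
exist. The reflection at $i$ replaces the base $(\alpha_j)$ by $-\alpha_i$ and the $\alpha_j+m_{ij}\alpha_i$. The Nichols algebra of $\chi$ in the new base has the same positive roots and multiplicities, except that $\alpha_i$ is replaced by $-\alpha_i$ [H], [HS].

We say that $B$ *admits all reflections* if reflections can be iterated without restriction. The members of the resulting bases are the *real roots*. A positive real root is indivisible, has multiplicity one, and has no other multiple which is a positive root.

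### 1.2. Affine Nichols algebras

**Definition 1.1.** We call $B$ *affine* if it admits all reflections, has infinitely many real roots, and there is an indivisible $\delta\in Q_+$, not a real root, with the following property. Every real linear form that is positive on $\delta$ is negative on only finitely many positive real roots.

We call an affine $B$ *periodic* if its real roots form a finite union of cosets of $M\mathbb Z\delta$ for some $M\in\mathbb N$.

The first definition says that the Tits cone is a rational half space. The algebras of affine Cartan type and all those in [C] are periodic. Examples not of Cartan type exist in every rank. For a primitive sixth root of unity $\zeta$, take a chain with edge labels $\zeta^{-1}$, inner vertex labels $\zeta$ and end vertex labels $\zeta^2$. All reflections fix this diagram, and for $r\ge3$ its real roots are those of $D_r^{(2)}$.

From now on $B$ is affine.

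**Lemma 1.2.** *Every positive root that is not real lies in $\mathbb N\delta$.*

*Proof.* Let $\gamma$ be such a root and let $\phi$ be a linear form with $\phi(\delta)>0$. Reflecting at a simple root on which $\phi$ is negative lowers the number of positive real roots on which $\phi$ is negative. So we reach a base on which $\phi\ge0$. The root $\gamma$ is still positive in this base, so $\phi(\gamma)\ge0$. Since $\phi$ was arbitrary, $\gamma$ is a multiple of $\delta$. ∎

Put $z=x^\delta$, and let $h(z)$ be the part of (1.1) coming from $\mathbb N\delta$. Then
$$\frac1{\mathcal H}=RF,\qquad R=\prod_{\beta>0\text{ real}}\frac{1-x^\beta}{1-x^{N_\beta\beta}},\qquad F=\frac1h=\prod_{n\ge1}(1-z^n)^{c(n)},$$
where the last equality defines the integers $c(n)$. If $kN_{k\delta}=n$, then $\chi(k\delta,k\delta)\ne1=\chi(n\delta,n\delta)$. Therefore

$$m(n\delta)=c(n)+\sum_{k:\ kN_{k\delta}=n}c(k).\tag{1.2}$$

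### 1.3. The imaginary subalgebra

Call $\gamma$ a *left degree* of a homogeneous $a\in B$ if $\Delta(a)$ has a nonzero component in $B_\gamma\otimes B$. Right degrees are defined in the same way.

Let $\prec$ be a total order on $Q$ compatible with addition. For $a\ne0$ let $l(a)$ be the least left degree of $a$, and let $\lambda(a)$ be the corresponding component of $\Delta(a)$. Let $P$ be spanned by the homogeneous $a$ with $l(a)=\deg a$, and $P'$ by those with $l(a)=0$.

**Lemma 1.3.**

(a) *$P$ and $P'$ are subalgebras, $\Delta(P)\subset B\otimes P$, and $\Delta(P')\subset P'\otimes B$.*

(b) *$\lambda(a)\in P\otimes P'$ for every homogeneous $a\neq0$.*

(c) *For nonzero homogeneous $y\in P$ and $y'\in P'$ we have $\lambda(yy')=y\otimes y'$ and $\lambda(y'y)=\chi(y',y)\,y\otimes y'$.*

(d) *Multiplication $P\otimes P'\to B$ is bijective.*

*Proof.* Left degrees of a product are sums of left degrees of the factors. This gives (c) and the first claim of (a). The rest of (a) follows from coassociativity.

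Again by coassociativity, if $\gamma$ is a left degree of a left tensor factor of $\lambda(a)$, then $\gamma$ is a left degree of $a$. If $\gamma$ is a left degree of a right tensor factor, then $l(a)+\gamma$ is a left degree of $a$. The minimality of $l(a)$ gives (b).

Injectivity in (d) follows from (c), by looking at the least degree that occurs in the first tensor factor. For surjectivity, write $\lambda(a)=\sum y_k\otimes y_k'$. By (c), the element $a-\sum y_ky_k'$ is zero or has a larger value of $l$. Only finitely many values are possible, so the procedure ends. ∎

We call this procedure *straightening*. By (c) it can also be carried out with multiples of the products $y_k'y_k$.

Fix an additive map $\phi:Q\to\mathbb R$ with kernel $\mathbb Z\delta$. There are two orders which first compare the values of $\phi$. In $\prec_1$ we have $\delta\prec_10$, and in $\prec_2$ we have $0\prec_2\delta$. Denote the pair $(P,P')$ by $(K^{\le},K^+)$ for $\prec_1$, and by $(K^-,K^{\ge})$ for $\prec_2$. Explicitly:

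- $a\in K^+$ if its nonzero left degrees have $\phi>0$, and $a\in K^\ge$ if its left degrees have $\phi\ge0$;
- $a\in K^-$ if its nonzero right degrees have $\phi<0$, and $a\in K^\le$ if its right degrees have $\phi\le0$.

The *imaginary subalgebra* is $H=K^\le\cap K^\ge$. It is the part of $K^\ge$ on which $\phi$ vanishes. In the setting of [Li] it is isomorphic to $K_{\ge1}/K_{>1}$.

Straighten elements of $K^\le$ for $\prec_2$ and elements of $K^\ge$ for $\prec_1$. Lemma 1.3 gives $K^\le=K^-H$ and $K^\ge=HK^+=K^+H$. Hence multiplication is a bijection

$$K^-\otimes H\otimes K^+\longrightarrow B.\tag{1.3}$$

The logarithms of the Hilbert series of these three factors are supported where $\phi<0$, $\phi=0$ and $\phi>0$. So they are the corresponding partial products of (1.1). In particular $H$ has Hilbert series $h(z)$.

The construction applies equally to any additive $\psi$ whose kernel is generated by an element of $Q_+$. We then write $H_\psi$, $K^+_\psi$, and so on.

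**Lemma 1.4.** *The algebra $K^\pm$ is generated by elements $E_\beta$ of degree $\beta$, one for each positive real root $\beta$ with $\pm\phi(\beta)>0$.*

*Proof.* Let $a\in K^+$ have degree $\gamma\ne0$, and let $\beta$ be the indivisible vector on the ray of $\gamma$. Put $\psi=\phi-t|\cdot|$ with $t=\phi(\gamma)/|\gamma|>0$. Then $\ker\psi=\mathbb Z\beta$ and $K^\ge_\psi\subset K^+$.

Straighten $a$ for the second order attached to $\psi$. As long as $l(a)\ne0$, we have $\psi(l(a))<0=\psi(\gamma)$, and so $\lambda(a)\in\overline{K^+}\otimes\overline{K^\ge_\psi}$. Therefore $a\in H_\psi+(\overline{K^+})^2$.

By Lemma 1.2, $H_\psi=\mathbb C$ unless $\beta$ is a real root. In that case $H_\psi$ has Hilbert series $\sum_{0\le k<N_\beta}x^{k\beta}$. Let $E_\beta$ span its component of degree $\beta$. The part of $\Delta(E_\beta^k)$ whose left degree lies in $\ker\psi$ is $(E_\beta\otimes1+1\otimes E_\beta)^k$. By the quantum binomial formula, $E_\beta^k\ne0$ for $k<N_\beta$. So $E_\beta$ generates $H_\psi$.

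For $K^-$ exchange left and right. ∎

## 2. Relations in $B$

### 2.1. Relations between $H$ and $K^\pm$

**Proposition 2.1.** *For homogeneous $b\in H$, $X\in K^+$ and $Y\in K^-$,*
$$bX=\chi(X,b)^{-1}Xb+\sum X'b',\qquad bY=\chi(b,Y)\,Yb+\sum Y'b''.$$
*Here $b',b''\in H$, the $X'\in K^+$ have degrees in $\deg X+\mathbb N\delta$, and the $Y'\in K^-$ have degrees in $\deg Y+\mathbb N\delta$.*

*Proof.* The element $bX-\chi(X,b)^{-1}Xb$ lies in $K^\ge$. By Lemma 1.3(c), all its left degrees are $\succ_1\deg b$. Straightening writes it as $\sum X'b'$ with $b'\in H$ and $\deg b'\succ_1\deg b$. This means $\deg b'\in\deg b-\mathbb N\delta$.

Likewise $bY-\chi(b,Y)Yb$ lies in $K^\le$, and all its left degrees are $\succ_2\deg Y$. Straightening gives the second formula. ∎

Using (1.3), define $\pi:B\to H$ by $\pi(YbX)=\varepsilon(Y)\varepsilon(X)\,b$. This map kills $\overline{K^-}B$ and $B\overline{K^+}$. It is a map of $H$-bimodules, because $H\overline{K^-}\subset\overline{K^-}H$ and $\overline{K^+}H\subset H\overline{K^+}$.

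For homogeneous $X\in K^+$ and $Y\in K^-$ put
$$L(X,Y)=\pi(XY).$$
This vanishes unless $\phi(X)=-\phi(Y)$. For $X,Y$ of nonzero degree it is also the projection of the braided bracket $[X,Y]$. So these elements are the analogues of $L_n$ and $L_n'$ in [Li].

Apply Proposition 2.1 twice to $bXY$ and then apply $\pi$. We get

$$b\,L(X,Y)=\frac{\chi(b,Y)}{\chi(X,b)}\,L(X,Y)\,b+\sum L(X',Y')\,b',\tag{2.1}$$

where $b'\in H$, $\phi(X')=\phi(X)$, and $\deg X'+\deg Y'\in\deg X+\deg Y+\mathbb N\delta$.

### 2.2. Imaginary root vectors

For $t>0$ let $J_t$ be the right ideal of $H$ generated by all $L(X,Y)$ with $0<\phi(X)<t$. By (2.1) it is a two-sided ideal.

**Lemma 2.2.**

(a) *$\overline H=\bigcup_tJ_t$.*

(b) *Let $\phi(X)=t>0$. If $X\in(\overline{K^+})^2$ or $Y\in(\overline{K^-})^2$, then $L(X,Y)\in J_t$.*

*Proof.* (a) We have $\overline H=\sum_i\pi(e_iB)$. Since $\phi(\alpha_i)\ne0$, each $e_i$ lies in $K^+$ or in $K^-$. In the second case $\pi(e_iB)=0$. In the first case $\pi(e_iYbX)=\varepsilon(X)L(e_i,Y)b$.

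(b) Let $X=X_1X_2$ with both factors in $\overline{K^+}$. Write $X_2Y=\sum Y'bX'$ by (1.3). Then $L(X,Y)=\sum\varepsilon(X')L(X_1,Y')b$, and $0<\phi(X_1)<t$.

Let $Y=Y_1Y_2$ with both factors in $\overline{K^-}$. We may assume $\phi(Y)=-t$. Write $XY_1=\sum Y'bX'$. Then $L(X,Y)=\sum\varepsilon(Y')\,b\,L(X',Y_2)$. In every nonzero term $\phi(X')=-\phi(Y_2)$, which lies strictly between $0$ and $t$. Since $J_t$ is two-sided, the claim follows. ∎

Let $\mathcal P$ be the set of pairs $p=(\beta,\gamma)$ of positive real roots with $\phi(\beta)>0$ and $\beta+\gamma\in\mathbb N\delta$. Write $\beta+\gamma=n(p)\delta$, and define the *imaginary root vector*
$$L_p=L(E_\beta,E_\gamma).$$
Choose a total order on $\mathcal P$ in which $p'=(\beta',\gamma')$ precedes $p$ whenever $\phi(\beta')<\phi(\beta)$, and whenever $\phi(\beta')=\phi(\beta)$ and $n(p')>n(p)$.

**Theorem 2.3.** *Let $B$ be an affine Nichols algebra.*

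(a) *For $p=(\beta,\gamma)\in\mathcal P$ and homogeneous $b\in H$,*
$$b\,L_p\equiv\frac{\chi(b,\gamma)}{\chi(\beta,b)}\,L_p\,b\quad\text{modulo}\quad\sum_{p'<p}L_{p'}H.$$

(b) *The products $L_{p_1}\cdots L_{p_k}$ with $k\geq0$ and $p_1\le\dots\le p_k$ span $H$.*

*Proof.* Let $\phi(X)>0$. By Lemmas 1.4 and 2.2(b), $L(X,Y)$ is congruent modulo $J_{\phi(X)}$ to a multiple of $L_{(\deg X,\deg Y)}$. If this pair is not in $\mathcal P$, it is congruent to $0$.

In degrees up to a fixed $n\delta$, only finitely many values of $\phi(X)$ occur. By induction on this value, $J_t$ is generated as a right ideal by the $L_{(\beta,\gamma)}$ with $\phi(\beta)<t$. Now (a) follows from (2.1). By Lemma 2.2(a), we also have $\overline H=\sum_pL_pH$.

For (b), fix $n$ and work modulo degrees greater than $n\delta$. Finitely many root vectors remain, say $L_1,\dots,L_s$ in increasing order. By (a), each $I_j=L_1H+\dots+L_jH$ is a two-sided ideal, and $H/I_s=\mathbb C$.

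Suppose that a graded subspace $W$ spans $H/I_j$. In the algebra $A=H/I_{j-1}$ we then have $A=W+L_jA$. Iterating gives $A=\sum_{k\ge0}L_j^kW$. Descending induction on $j$ proves (b). ∎

### 2.3. Growth

**Theorem 2.4.** *Let $B$ be an affine Nichols algebra of rank $r$. Then*
$$\sum_{k\le n}m(k\delta)=O(n^{r+1}).$$
*If $B$ is periodic, the sum is $O(n^2)$. In all cases $B$ has subexponential growth, and $h(z)$ is holomorphic and has no zeros for $|z|<1$.*

*Proof.* A pair $p$ with $n(p)=n$ is determined by its first entry $\beta$, and $n\delta-\beta\in Q_+$. So there are $O(n^d)$ such pairs, with $d=r$ in general and $d=1$ in the periodic case. By Theorem 2.3(b), for $0<s\le1$,
$$\log h(e^{-s})\le-\sum_{p\in\mathcal P}\log(1-e^{-n(p)s})=O(s^{-d-1}).$$
On the other hand, (1.1) gives
$$\log h(e^{-s})\ge\log(1+e^{-1})\sum_{k\le1/s}m(k\delta).$$
Take $s=1/n$ to get the stated bounds. Real roots have multiplicity one, so the product (1.1) converges absolutely when all $|x_i|<1$. The last assertions follow. ∎

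## 3. Root multiplicities of $B$

### 3.1. The Casimir operator

Let $\rho$ be the character of $Q$ with $\rho(\alpha_i)=q_{ii}$, and put
$$\theta(\beta)=\chi(\beta,\beta)\rho(\beta)^{-1}.$$
Then $\theta(\alpha_i)=1$ and $\theta(\beta+\gamma)=\theta(\beta)\theta(\gamma)\tilde\chi(\beta,\gamma)$. We call a series $\sum a_\beta x^\beta$ *resonant* if $a_\beta=0$ whenever $\theta(\beta)\ne1$.

**Proposition 3.1.** *The series $1/\mathcal H$ is resonant.*

*Proof.* Let $A=B\#\mathbb CQ$ be the bosonization, with group-like elements $g_\beta$. Thus $g_\beta e_i=\chi(\beta,\alpha_i)e_ig_\beta$ and $\Delta(e_i)=e_i\otimes1+g_{\alpha_i}\otimes e_i$. Its antipode satisfies $S^2(a)=\rho(a)^{-1}a$.

Consider left Yetter–Drinfeld modules $W=\bigoplus_{\beta\in Q_+}W_\beta$ over $A$, with finite-dimensional components, such that:

- $e_iW_\beta\subset W_{\beta+\alpha_i}$, and $g_\gamma$ acts on $W_\beta$ by $\chi(\gamma,\beta)$;
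- for $w\in W_\beta$, the coaction $w_{(-1)}\otimes w_{(0)}$ lies in $g_\beta\otimes w+\sum_{\gamma\ne0}B_\gamma g_{\beta-\gamma}\otimes W_{\beta-\gamma}$.

Put $u(w)=S(w_{(-1)})w_{(0)}$. The coaction of $aw$ is $a_{(1)}w_{(-1)}S(a_{(3)})\otimes a_{(2)}w_{(0)}$, so $u(aw)=S^2(a)u(w)$. Hence the operator $\Omega$, equal to $\rho(\beta)u$ on $W_\beta$, commutes with $A$. It also commutes with all graded morphisms. If $w$ has coaction $g_\beta\otimes w$, then $\Omega w=\theta(\beta)^{-1}w$.

One such module is $W(\beta)=A\otimes_{\mathbb CQ}\mathbb Cv_\beta$, where $g_\gamma v_\beta=\chi(\gamma,\beta)v_\beta$ and the coaction is
$$av_\beta\mapsto a_{(1)}g_\beta S(a_{(3)})\otimes a_{(2)}v_\beta.$$
Its character is $x^\beta\mathcal H$, and $\Omega$ acts on it by $\theta(\beta)^{-1}$.

Now suppose that $\Omega=1$ on $W\neq0$. Choose $\beta$ with $W_\beta\ne0$ and $|\beta|$ minimal. The coaction on $W_\beta$ is $w\mapsto g_\beta\otimes w$, so $\theta(\beta)=1$. The action gives a morphism $W(\beta)\otimes W_\beta\to W$ which is bijective in degree $\beta$. Its kernel and cokernel again have $\Omega=1$. They vanish in degree $\beta$, and have no new degrees of height at most $|\beta|$.

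Repeating this step shows that the character of $W$ is $\mathcal H$ times a resonant series. Take $W=\mathbb C$. ∎

### 3.2. Determination by the real roots

The integers $n$ with
$$\theta(n\delta)=1\quad\text{and}\quad\tilde\chi(n\delta,\alpha_i)=1\ \text{ for all }i$$
form a subgroup of $\mathbb Z$. Let $n_0$ be its positive generator. If the subgroup is zero, put $n_0=\infty$, and interpret a series in $z^{n_0}$ as a constant.

**Theorem 3.2.** *For a Laurent series $F'(z)$, the series $RF'$ is resonant if and only if $F'/F$ is a Laurent series in $z^{n_0}$. Consequently $\chi$ and the real roots determine $m(n\delta)$ for all $n$ not divisible by $n_0$.*

*Proof.* For finite $n_0$ we have $\theta(\beta+n_0\delta)=\theta(\beta)$. So multiplication by a series in $z^{n_0}$ preserves resonance. With Proposition 3.1 this proves one implication.

Conversely, suppose that $RF'$ is resonant. Remove from $F'/F$ all terms whose exponents are divisible by $n_0$, and call the remainder $G$. Then $G/\mathcal H$ is resonant. Suppose that $G$ has a lowest term $gz^n$ with $g\ne0$.

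Since $1/\mathcal H=1-\sum x_i+\cdots$, the coefficients of $G/\mathcal H$ in degrees $n\delta$ and $n\delta+\alpha_i$ are $g$ and $-g$. Hence $\theta(n\delta)=\theta(n\delta+\alpha_i)=1$ for all $i$. This gives $n_0\mid n$, a contradiction.

Thus $c(n)$ is determined for $n_0\nmid n$. Formula (1.2) expresses $m(n\delta)$ through these exponents. ∎

The proof is effective. If $n_0\nmid n$, then $\theta\ne1$ on $n\delta$ or on some $n\delta+\alpha_i$. The vanishing of that coefficient of $RF$ is a linear recursion for the coefficient of $z^n$ in $F$.

**Remark 3.3.** For the algebra of [Li] with $q$ not a root of unity, $\theta(a\alpha_1+b\alpha_2)=q^{(a-b)^2-a-b}$ and $n_0=\infty$. By the Jacobi triple product identity, $R\prod_n(1-z^n)$ is resonant. So $c(n)=1$ for all $n$. Since $\chi(\delta,\delta)=-1$, formula (1.2) gives $m(n\delta)=2$ for $n\equiv2\pmod4$ and $m(n\delta)=1$ otherwise. These are the multiplicities found in [Li].

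### 3.3. Periodicity

Put $z=e^{2\pi i\tau}$. Let $\mathbb F$ be the field of functions of $\tau$ that are modular for some congruence subgroup. We regard it as a subfield of the field of Puiseux series in $z$. Put
$$\vartheta(u;p)=\prod_{k\ge0}(1-up^k)(1-u^{-1}p^{k+1}).$$
We need two known facts.

**(S1)** For rational $0<a<b$ there is a rational $e$ such that $z^e\vartheta(\omega z^a;z^b)\in\mathbb F$ for every root of unity $\omega$. Up to constants these are the Siegel functions, evaluated at $b\tau$ [KL, Chapter 2].

**(S2)** Let $N\ge4$, and let $f\in1+z\mathbb Q[[z]]$ be modular for $\Gamma_1(N)$, with no zeros or poles in the upper half plane. Then $f=\prod_n(1-z^n)^{a(n)}$, where $a(n)$ depends only on $\pm n$ modulo $N$. This follows from [S, Theorem 1.2], applied to $f(\tau/N)$.

**Theorem 3.4.** *Let $B$ be a periodic affine Nichols algebra, and let all $q_{ii}$ and $q_{ij}q_{ji}$ be roots of unity. Then $n_0$ is finite, and $m(n\delta)$ is a periodic function on the set of $n$ not divisible by $n_0$. In particular these multiplicities are bounded.*

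*Proof.* Enlarge $M$ to a multiple of the orders of all $q_{ii}$ and $q_{ij}q_{ji}$. Then $\theta(\beta)$ and $N_\beta$ depend only on $\beta$ modulo $MQ$, and $n_0\mid M$.

*Step 1: a linear system over $\mathbb F$.* In each coset of $M\mathbb Z\delta$ consisting of real roots, let $\beta$ be the least positive root. Then $M\delta-\beta$ is the least positive root in the opposite coset. So $R$ is a finite product of factors
$$\vartheta(x^\beta;z^M)\big/\vartheta(x^{N_\beta\beta};z^{N_\beta M}),$$
where the denominator is omitted if $N_\beta=\infty$.

For $\kappa\in Q/MQ$ let $R_\kappa$ be the part of $R$ supported in $\kappa$. It is a linear combination of the series $R(\xi x)$, where $\xi$ runs over the characters of $Q/MQ$. Let $w$ be a rational linear form with all $w(\alpha_i)>0$ and $w(\delta)=1$. Substitute $x_i=z^{w(\alpha_i)}$. By (S1), $R_\kappa(z^w)\in z^{e(w)}\mathbb F$, with $e(w)$ independent of $\kappa$.

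Consider the following equations for Puiseux series $f_j$, $j\in\mathbb Z/M$:

$$\sum_jR_{\kappa-j\delta}(x)\,f_j(x^\delta)=0\qquad\text{for all }\kappa\text{ with }\theta(\kappa)\ne1.\tag{3.1}$$

A nonzero series of this form has a unique lowest term for a suitable $w$. So (3.1) is equivalent to the collection of all its specializations $x=z^w$. It is therefore a linear system defined over $\mathbb F$.

If $f_j$ is the part of a Laurent series $F'$ with exponents congruent to $j$, then (3.1) says that $RF'$ is resonant. In particular $F$ gives a solution with $\sum f_j\ne0$. Since the system is defined over $\mathbb F$, there is also a solution in $\mathbb F^M$ with $\sum f_j\ne0$.

*Step 2: $F(\omega z)/F(z)\in\mathbb F$ whenever $\omega^{n_0}=1$.* By Step 1 it suffices to show that every solution satisfies

$$\sum_j\omega^jf_j=\frac{F(\omega z)}{F(z)}\sum_jf_j.\tag{3.2}$$

For $s\in\mathbb Q/M\mathbb Z$ let $f_j^s$ be the part of $f_j$ with exponents congruent to $j+s$. Then $R_{\kappa-j\delta}f_j^s$ is supported in $\kappa+s\delta$. These cosets of $MQ$ are distinct for distinct $s$, because $\delta$ is indivisible. So each $(f_j^s)_j$ is a solution, and it suffices to prove (3.2) for it.

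After multiplication by $z^{-s}$, this solution comes from a Laurent series $F'$ with $RF'$ resonant. By Theorem 3.2, $F'(\omega z)/F'(z)=F(\omega z)/F(z)$. This is (3.2).

*Step 3: a modular unit.* Put
$$f=\prod_{\omega^{n_0}=1}\frac{F(z)}{F(\omega z)}\in1+z\mathbb Q[[z]].$$
By Step 2, $f$ is modular for some $\Gamma(N)$ with $N\ge4$. It is invariant under $\tau\mapsto\tau+1$, so it is modular for $\Gamma_1(N)$. By Theorem 2.4 it has no zeros or poles in the upper half plane. Hence (S2) applies.

The product $\prod_\omega F(\omega z)$ is a series in $z^{n_0}$. So $a(n)=n_0c(n)$ for $n_0\nmid n$, and $c(n)$ is periodic on this set. In (1.2) we have $k=n/e$ for a divisor $e$ of $M$. The condition $N_{k\delta}=e$ is periodic in $k$, and $n_0\nmid k$. So $m(n\delta)$ is periodic too. ∎

## 4. The non-Cartan affine Nichols algebras of rank two

### 4.1. Real roots

The rows of [C] that are not of Cartan type are 2, 4, 5, 8, 9, 10 and 11. The diagrams within a row are reflections of one another, so we list one from each row.

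Consecutive real roots satisfy $\beta_{k+1}=c_k\beta_k-\beta_{k-1}$, where $(c_k)$ is the periodic sequence of the numbers $m_{ij}$ recorded in [C]. They are the vectors $\pm(k\alpha+a\delta)$, $a\in\mathbb Z$, in the table below. Here $\alpha=\alpha_1$ in rows 10 and 11, and $\alpha=\alpha_2$ otherwise. We write $a\equiv b\ (n)$ for a congruence modulo $n$.

| row | order of $\zeta$ | $(q_{11},q_{12}q_{21},q_{22})$ | $\delta$ | real roots and $N_\beta$ |
|---|---|---|---|---|
| 2 | 6 | $(\zeta^2,\zeta^5,\zeta^2)$ | $\alpha_1+\alpha_2$ | $k=1$: $3$ |
| 4 | 6 | $(\zeta^2,\zeta^3,\zeta^2)$ | $\alpha_1+\alpha_2$ | $k=1$: $3$ |
| 5 | 12 | $(\zeta,\zeta^{10},\zeta^4)$ | $\alpha_1+\alpha_2$ | $k=1$: $3$ for even $a$, $12$ for odd $a$ |
| 8 | 10 | $(\zeta,\zeta^9,\zeta^4)$ | $\alpha_1+2\alpha_2$ | $k=1$: $5$; $k=2$, $a$ odd: $10$ |
| 9 | 12 | $(\zeta,\zeta^{10},\zeta^9)$ | $\alpha_1+\alpha_2$ | $k=1$: $12$ if $a\equiv2\ (3)$, else $4$; $k=2$, $a\equiv1\ (6)$: $3$ |
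| 10 | 12 | $(\zeta,\zeta^8,\zeta^6)$ | $2\alpha_1+\alpha_2$ | $k=1$: $12$ if $a\equiv0\ (3)$, else $4$; $k=2$, $a\equiv\pm1\ (6)$: $2$ |
| 11 | 18 | $(\zeta,\zeta^{12},\zeta^9)$ | $3\alpha_1+\alpha_2$ | $k=1$: $18$; $k=2$, $a$ odd: $9$; $k=3$, $a\not\equiv0\ (3)$: $2$ |

We also need the following values.

| row | 2 | 4 | 5 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|
| $\chi(\delta,\delta)$ | $\zeta^3$ | $\zeta$ | $\zeta^3$ | $\zeta^5$ | $\zeta^8$ | $\zeta^2$ | $1$ |
| $\tilde\chi(\delta,\alpha_2)$ | $\zeta^3$ | $\zeta$ | $\zeta^6$ | $\zeta^5$ | $\zeta^4$ | $\zeta^4$ | $1$ |
| $\rho(\delta)$ | $\zeta^4$ | $\zeta^4$ | $\zeta^5$ | $\zeta^9$ | $\zeta^{10}$ | $\zeta^8$ | $\zeta^{12}$ |
| $n_0$ | 6 | 6 | 12 | 10 | 6 | 6 | 3 |

In each row, the two conditions $\theta(n\delta)=1$ and $\tilde\chi(n\delta,\alpha_2)=1$ already imply $n_0\mid n$.

### 4.2. Imaginary roots

Put $N=N_{\alpha_2}$, and write
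$$R=\frac{1-x_2}{1-x_2^N}\,R'.$$
Let $\Lambda=\mathbb C[x_2^{\pm1}][[x_1]]$. Then $R'\in\Lambda$, so we may evaluate it at $x_2=\xi$. Below, $\xi$ runs over the $N$-th roots of unity different from $1$.

**Lemma 4.1.** *Let $F'\in1+z\mathbb C[[z]]$. Suppose there is $\Psi\in\Lambda$ such that $\Psi(1-x_2)/(1-x_2^N)$ is resonant and $R'F'=\Psi$ at $x_2=\xi$ for every $\xi$. Then $F'/F$ is a series in $z^{n_0}$.*

*Proof.* The difference $R'F'-\Psi$ is divisible in $\Lambda$ by $1+x_2+\dots+x_2^{N-1}$. So $RF'$ is resonant up to an element of $\Lambda$. The same then holds for $G/\mathcal H$, where $G$ is defined as in the proof of Theorem 3.2.

Suppose that $G$ has a lowest term $gz^n$ with $g\ne0$. The part of $G/\mathcal H$ of lowest degree in $x_1$ is $gz^n(1-x_2)/(1-x_2^N)$. Hence $\theta(n\delta+a\alpha_2)=1$ for all large $a\equiv0,1\pmod N$. For these $a$ we have $\theta(a\alpha_2)=1$. It follows that $\tilde\chi(n\delta,\alpha_2)=1$ and $\theta(n\delta)=1$. So $n_0\mid n$, a contradiction. ∎

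Put $\eta_k=\prod_{n\ge1}(1-z^{kn})$.

**Theorem 4.2.** *For the affine Nichols algebras of rank two that are not of Cartan type, $h(z)$ is the following eta quotient times a power series in $z^{n_0}$. For $n$ not divisible by $n_0$, the multiplicity $m(n\delta)$ is $1$ except in the cases listed.*

| row | $n_0$ | eta quotient | $m(n\delta)=0$ | $m(n\delta)=2$ |
|---|---|---|---|---|
| 2 | 6 | $1/(\eta_1\eta_3)$ | never | $n\equiv3\ (6)$ or $n\equiv2\ (4)$ |
| 4 | 6 | $1/(\eta_1\eta_3)$ | never | $n\equiv3\ (6)$ |
| 5 | 12 | $\eta_3/(\eta_1\eta_6^2)$ | $n\equiv3\ (6)$ | $n\equiv6\ (12)$ or $n\equiv4\ (8)$ |
| 8 | 10 | $1/(\eta_1\eta_5)$ | never | $n\equiv5\ (10)$ or $n\equiv2\ (4)$ |
| 9 | 6 | $\eta_2/(\eta_1\eta_4)$ | $n\equiv2\ (4)$ | $n\equiv\pm3\ (18)$ |
| 10 | 6 | $1/\eta_1$ | never | never |
| 11 | 3 | $1/\eta_1$ | never | never |

*Proof.* Let $F'$ be the inverse of the listed eta quotient. We verify the hypothesis of Lemma 4.1. The multiplicities then follow from (1.2) and the value of $\chi(\delta,\delta)$.

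The series $(1-x_2)/(1-x_2^N)$ is resonant. So any series in $z^{n_0}$ is an admissible $\Psi$. All the products below are evaluated at $x_2=\xi$.

*Rows 2 and 4.* Here $N=3$, and
$$R'=\prod_{a\ge1}\frac{(1-\xi z^a)(1-\xi^{-1}z^a)}{(1-z^{3a})^2}=\frac1{\eta_1\eta_3}.$$
Take $\Psi=1$.

*Row 5.* Again $N=3$. The numerators of $R'$ multiply to $\eta_3/\eta_1$, and the denominators to $\eta_6^2\eta_{12}^2/\eta_{24}^2$. Take $\Psi=\eta_{24}^2/\eta_{12}^2$.

*Row 8.* Here $N=5$. The denominators of $R'$ multiply to $\eta_5^2\eta_{10}^2/\eta_{20}^2$. The numerators multiply to
$$\frac{\eta_5}{\eta_1}\prod_{a\ge1}\frac1{(1-\xi^2z^{2a})(1-\xi^{-2}z^{2a})}=\frac{\eta_5\,\eta_2}{\eta_1\eta_{10}}\prod_{a\ge1}(1-\xi z^{2a})(1-\xi^{-1}z^{2a}).$$
By the Jacobi triple product identity,
$$R'F'=\frac{\eta_{20}^2}{\eta_{10}^3}\sum_{j\ge0}(-1)^jz^{j(j+1)}(\xi^{-j}+\dots+\xi^j).$$
For $j\equiv0,1,2,3,4\pmod5$ the last bracket equals $1,\sigma,0,-\sigma,-1$ respectively, where $\sigma=\xi^{-1}+1+\xi$. So we may take
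$$\Psi=f_0(z^{10})+z^2(x_2^{-1}+1+x_2)f_2(z^{10})$$
for suitable series $f_0,f_2$. This is admissible because $\theta(2\delta+a\alpha_2)=\zeta^{2+4a(a-1)}=1$ for $a\equiv-1,2\pmod5$.

*Row 9.* Here $N=4$. Put $\epsilon=\xi^2=\pm1$ and $o(z)=\prod_{a\text{ odd}}(1-z^a)$. The roots with $k=1$ and $k=2$ contribute, respectively,
$$\frac{\eta_{36}}{\eta_4\eta_{12}^2}\prod_{a\ge1}(1-\xi z^a)(1-\xi^{-1}z^a)\qquad\text{and}\qquad\frac{o(\epsilon z)\,o(\epsilon z^9)}{o(\epsilon z^3)^2}.$$
We have $o(z)=\eta_1/\eta_2$ and $o(-z)=\eta_2^2/(\eta_1\eta_4)$. So for both $\xi=-1$ and $\xi=\pm i$,
$$o(\epsilon z)\prod_{a\ge1}(1-\xi z^a)(1-\xi^{-1}z^a)=\eta_2/\eta_1.$$
Thus $R'F'$ is a series in $\epsilon z^3$ whose coefficients do not depend on $\xi$. We may take $\Psi=f_0(z^6)+z^3x_2^2f_1(z^6)$. This is admissible because $\theta(3\delta+a\alpha_2)=-\zeta^{9a(a-1)}=1$ for $a\equiv2,3\pmod4$.

*Row 10.* Here $N=2$ and $\xi=-1$, so $z=-x_1^2$. For each odd $e$ there are two roots with $k=1$ on which $x^\beta=\pm x_1^e$. One has $N_\beta=4$. The other has $N_\beta=4$ if $3\mid e$ and $N_\beta=12$ otherwise. Together they contribute $(1-z^e)^{-1}$ times a series in $z^6$.

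The roots with $k=2$ contribute $(1-z^{a\pm1})^{-1}$ for $a\equiv\pm1\pmod6$, with the factor for $\alpha_2$ omitted. Their product is $1/(\eta_2\eta_6)$. So $R'\eta_1$ is a series in $z^6$.

*Row 11.* Here $N=2$ and $z=-x_1^3$. For the roots with $k=1,2$, the denominators are series in $z^3$. The numerators multiply to
$$\prod_{e\equiv\pm1\,(6)}(1-x_1^{2e})\prod_{e\equiv\pm2\,(6)}(1+x_1^e),$$
which equals $1$ by Euler's identity for partitions into odd and into distinct parts.

The roots with $k=3$ contribute $(1-z^{a\pm1})^{-1}$ for $3\nmid a$, with the factor for $\alpha_2$ omitted. Their product is $1/(\eta_1\eta_3)$. So $R'\eta_1$ is a series in $z^3$. ∎

**Remark 4.3.** The remaining factor is a series in $z^{n_0}$, and by Theorem 3.2 resonance imposes no condition on it. Theorem 2.4 bounds its exponents, but their exact values remain open. A similar one-variable factor is left undetermined by the functional equations of affine multiple Dirichlet series [W].

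## References

[AAH] N. Andruskiewitsch, I. Angiono, I. Heckenberger, *On finite GK-dimensional Nichols algebras of diagonal type*, arXiv:1803.08804.

[C] M. Cuntz, *On subsequences of quiddity cycles and Nichols algebras*, arXiv:1610.02243.

[EG] B. Enriquez, N. Geer, *Compatibility of quantization functors of Lie bialgebras with duality and doubling operations*, arXiv:0707.2337.

[GH] M. Graña, I. Heckenberger, *On a factorization of graded Hopf algebras using Lyndon words*, arXiv:math/0608678.

[GR] M. Gorelik, S. Reif, *A denominator identity for affine Lie superalgebras with zero dual Coxeter number*, Algebra Number Theory 6 (2012).

[H] I. Heckenberger, *The Weyl groupoid of a Nichols algebra of diagonal type*, Invent. Math. 164 (2006).

[HS] I. Heckenberger, H.-J. Schneider, *Hopf Algebras and Root Systems*, Amer. Math. Soc., 2020.

[HZ] I. Heckenberger, Y. Zheng, *Root multiplicities for Nichols algebras of diagonal type of rank two*, arXiv:1709.04202.

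[K] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge Univ. Press, 1990.

[Kh] V. Kharchenko, *A quantum analog of the Poincaré–Birkhoff–Witt theorem*, Algebra and Logic 38 (1999).

[KL] D. Kubert, S. Lang, *Modular Units*, Springer, 1981.

[Li] F. Li, *On the structure of quantum affine superalgebra $U_v(A(0,2)^{(4)})$*, arXiv:2410.04502.

[M] I. G. Macdonald, *Affine root systems and Dedekind's $\eta$-function*, Invent. Math. 15 (1972).

[N] A. Neguț, *Quantum toroidal and shuffle algebras*, Adv. Math. 372 (2020).

[S] M. Streng, *Generators of the group of modular units for $\Gamma^1(N)$ over the rationals*, arXiv:1503.08127.

[W] I. Whitehead, *Multiple Dirichlet series for affine Weyl groups*, arXiv:1406.0573.

[Y] H. Yamane, *On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras*, arXiv:q-alg/9603015.
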